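\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\from}{\colon}

\title{Curve Attractors for Marked Rational Maps via Disjoint Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational Thurston map with a set $A$ of four marked points, at most three of which are postcritical. Smith proved that $(f,A)$ has a finite global curve attractor. We give a short proof that uses only the Schwarz lemma and textbook facts about arcs on surfaces. The idea is that any two arcs which can be pulled back indefinitely eventually become disjoint up to isotopy. The proof also shows that the minimal attractor contains at most four essential curves, whatever the degree of $f$. This bound is sharp.
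\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f\from\hC\to\hC$ be a rational map of degree at least two, and let $P_f$ be its postcritical set, which consists of the critical values and their forward images. If $A$ is a finite set with $P_f\subset A$ and $f(A)\subset A$, the pair $(f,A)$ is called a \emph{rational Thurston map} with marked set $A$. The preimage under $f$ of a Jordan curve $\gamma\subset\hC\setminus A$ is a disjoint union of Jordan curves in $\hC\setminus A$, the \emph{pullbacks} of $\gamma$.

A \emph{finite global curve attractor} for $(f,A)$ is a finite set of isotopy classes rel.\ $A$ such that, for every $\gamma$ and every sufficiently large $n$ (depending on $\gamma$), all pullbacks of $\gamma$ under $f^n$ belong to these classes. The following problem is due to Pilgrim (see \cite{Pil22}).

\begin{conj}[Global Curve Attractor Conjecture]
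Every rational Thurston map other than a flexible Latt\`es map has a finite global curve attractor.
\end{conj}

The conjecture holds for polynomials \cite{BLMW22}, for critically fixed maps \cite{Hlu19}, and for non-Latt\`es maps with four marked points \cite{BDP24}. A recent list of known cases is given in \cite{KP26}.

\subsection{Main Results}

We give an elementary proof of the following statement.

\begin{thm}\label{mainthm}
Let $(f,A)$ be a rational Thurston map with $|A|=4$ and $|P_f|\leq 3$. Then $(f,A)$ has a finite global curve attractor. Moreover, the attractor can be chosen to contain at most four essential classes.
\end{thm}

The first assertion is the main theorem of Smith \cite[Theorem 1.1]{Smi24}. As there, nothing is assumed about the orbifold of $f$. The bound of four appears to be new in this generality, and it is attained by $z^2-1$ (Example \ref{basilica}).

Three approaches to the theorem are already available. Smith identifies curves with cusps of Teichm\"uller space, using Selinger's extension of the Thurston pullback map to the Weil--Petersson boundary \cite{Sel12}. He then combines an orbifold metric with estimates on horoballs, treating Fatou and Julia cusps separately. Bonk, Hlushchanka, and Lodge \cite[Section 4.2]{BHL24} have a short argument for maps with hyperbolic orbifold that admit a moduli space map. It rests on Selinger's extension and on the existence of invariant graphs for iterates of postcritically finite rational maps \cite{CGZ22,BM17}. The more general theorem of Bartholdi, Dudko, and Pilgrim \cite{BDP24} comes from an asymptotic thick--thin analysis of long loops in moduli space.

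Our proof takes place on the sphere itself and needs none of these tools. We replace each curve by an arc issuing from a marked point $a\notin P_f$, so that pulling back a curve amounts to lifting its arc at $a$. Lifting cannot create crossings between two arcs. If their intersection number never dropped to zero, the loop formed at their first crossing would shrink to $a$ by the Schwarz lemma, and that crossing could then be removed. So the arcs eventually become disjoint, and there is room for only four disjoint arcs.

The ingredients have precedents. Counting intersections of lifted arcs goes back at least to Pilgrim and Tan \cite{PT98}. Intersection numbers are used to find curve attractors in \cite{Hlu19,BHI24}, and to study iterated lifts of arcs under critically fixed maps in \cite{HP22}. Selinger and Yampolsky \cite[Section 4]{SY15} use a nonincreasing count of intersections between successive pullbacks to detect Levy cycles for marked maps with parabolic orbifold. The self-map of the disk in Lemma \ref{shrink} is the Thurston pullback map in the form studied in \cite{KL19,Smi24,Pro24}, although we do not use this interpretation. That convergence of its iterates can take the place of uniform contraction is also the point of view of \cite{BHL24}. Our contribution is to show that any two pullback orbits become disjoint from each other, so that no invariant graph or adapted metric has to be constructed.

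\subsection{Outline of Paper}

Section \ref{prelimsection} collects the plane topology that we need. Section \ref{liftsection} contains two lemmas on lifting. Theorem \ref{mainthm} is proved in Section \ref{gcasection}. Section \ref{extensionsection} recovers Smith's extension to certain maps with four postcritical points, and Section \ref{futuresection} comments on the limits of the method.

\section{Preliminaries}\label{prelimsection}

\subsection{Notations and Conventions}

Throughout, $(f,A)$ is a rational Thurston map of degree $d\geq2$ with $|A|=4$. A \emph{curve} is an unoriented Jordan curve in $\hC\setminus A$, and all isotopies are rel.\ $A$. The unit disk is denoted by $\bbD$.

If a finite set $E$ contains the critical values of $f$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
|f^{-1}(E)|=d(|E|-2)+2.
\end{equation}
Taking $E=P_f$ shows that $|P_f|\geq 2$.

\subsection{Pullback Relation on Curves}

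A curve is \emph{essential} if it has two marked points on each side, and \emph{peripheral} otherwise. There are five isotopy classes of peripheral curves. Let $\calC$ be the set of isotopy classes of essential curves.

The classification of finite covers of a punctured disk gives the following description of pullbacks.
\begin{enumerate}
\item[(D)] Let $D$ be a Jordan domain and $p\in D$, and suppose $\overline D\setminus\{p\}$ contains no critical value. Then each component of $f^{-1}(\partial D)$ bounds a Jordan domain $D'$ such that $f\from D'\to D$ is topologically a power map $\bbD\to\bbD$, with $p$ corresponding to $0$. In particular, $D'$ contains exactly one preimage of $p$.
\end{enumerate}
Since $f(A)\subset A$, it follows from (D) that pullbacks of peripheral curves are peripheral. Any two essential pullbacks of a curve are isotopic, as they bound an annulus without marked points. Since isotopies lift (see \cite[Proposition 11.3]{BM17}), we obtain the usual map
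\[\mu_f\from\calC\cup\{\odot\}\to\calC\cup\{\odot\}.\]
It sends the class of a curve to the class of its essential pullbacks if there are any, and to $\odot$ otherwise; also $\mu_f(\odot)=\odot$. We have $\mu_{f^n}=\mu_f^n$.

\subsection{Spokes}

Fix $a\in A$ and put $B=A\setminus\{a\}$.

\begin{defn}
A \emph{spoke} is an injective path $\alpha\from[0,1]\to\hC$ with $\alpha(0)=a$ and $\alpha(1)\in B$ that otherwise avoids $A$. A \emph{crossing} of two spokes is a common point outside $A$. The \emph{intersection number} $i(x,y)$ of two isotopy classes of spokes is the least number of crossings between representatives; in particular $i(x,x)=0$. Representatives that attain this minimum are in \emph{minimal position}.
\end{defn}

We use two standard facts (see \cite[Section 1.2.7 and Proposition 2.2]{FM12}).
\begin{enumerate}
\item[(S1)] Every essential curve is disjoint from some spoke, called a \emph{core} of the curve. Passing to a core induces a bijection from $\calC$ to the set of isotopy classes of spokes. Its inverse takes a spoke to the boundary of a thin disk neighborhood.
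\item[(S2)] Every class of spokes has a representative that is a geodesic in the hyperbolic surface $\hC\setminus A$. The geodesic representatives of two distinct classes have finitely many crossings, all transverse, and are in minimal position.
\end{enumerate}
By (S1), we may regard the elements of $\calC$ as classes of spokes. The next two lemmas are also routine. The first is the easy direction of the half-bigon criterion.

\begin{lem}\label{bigon}
Let $\alpha$ and $\beta$ be spokes, smooth away from their endpoints, with finitely many crossings, all transverse. Suppose $z=\alpha(s)=\beta(t)$ is the first crossing along $\alpha$, and that $\alpha([0,s])\cup\beta([0,t])$ lies in a round open disk $U\subset\hC\setminus B$. Then $\alpha$ and $\beta$ are not in minimal position.
\end{lem}

\begin{proof}
Since $z$ is the first crossing, $\alpha([0,s])\cup\beta([0,t])$ is a Jordan curve. It bounds a closed disk $\Delta\subset U$, whose only marked point is $a\in\partial\Delta$. The remaining part $\beta((t,1])$ of $\beta$ misses $\partial\Delta$ and ends outside $U$, so it misses $\Delta$. We can therefore isotope $\beta$ by pushing its initial segment across $\Delta$ and slightly past $\alpha((0,s])$, keeping $a$ fixed. This removes the transverse crossing $z$ and creates no new crossing.
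\end{proof}

\begin{lem}\label{four}
If $x_1,\dotsc,x_m\in\calC$ are distinct and have pairwise intersection number zero, then $m\leq4$.
\end{lem}

\begin{proof}
We may assume $m\geq2$. By (S2), the geodesic representatives are the edges of a connected bipartite graph in the sphere. Its vertices are $a$ and $k\leq3$ points of $B$, so by Euler's formula it has $m-k+1$ faces. Each face has an even number of sides. A face with two sides lies between nonisotopic spokes, so it contains one of the other $3-k$ points of $B$. Counting sides gives
\[2m\geq 4(m-k+1)-2(3-k).\]
Hence $m\leq k+1\leq 4$.
\end{proof}

\section{Lifting Spokes under $(f,A)$}\label{liftsection}

In this section we assume that $a$ can be chosen so that
\begin{equation}\label{setup}
P_f\subset B\qquad\text{and}\qquad f(B)\subset B.
\end{equation}
When $|P_f|=3$ we simply take $B=P_f$. We first show that $\mu_f$ is computed by lifting spokes.

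\begin{lem}\label{lift}
Let $\alpha$ be a spoke representing $x\in\calC$, and suppose $\mu_f(x)\neq\odot$. Then $f(a)=a$, and $\mu_f(x)$ is represented by a spoke $\alpha'$ with $f\circ\alpha'=\alpha$.
\end{lem}

\begin{proof}
Put $b=\alpha(1)$, and let $D\supset\alpha([0,1])$ be a Jordan domain bounded by an essential curve with core $\alpha$. Then $D\cap A=\{a,b\}$. Since $a$ is not a critical value, (D) applies with $p=b$. Let $\partial D'$ be an essential pullback of $\partial D$, with $D'$ as in (D), and let $b'$ be the preimage of $b$ in $D'$.

Any point of $D'\cap B$ maps into $D\cap B=\{b\}$, so $D'\cap B\subset\{b'\}$. As $D'$ contains two marked points, these must be $a$ and $b'$, and $b'\in B$. Now $f(a)\in\{a,b\}$, and $f(a)\neq b$ because $a\neq b'$. Thus $f(a)=a$. By (D), the path $\alpha$ has a lift $\alpha'$ that runs in $D'$ from $a$ to $b'$. It is injective because $\alpha$ is, so it is a core of $\partial D'$.
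\end{proof}

\begin{rem}\label{converse}
Conversely, suppose some spoke $\alpha'$ satisfies $f\circ\alpha'=\alpha$. The inclusion $D'\cap B\subset\{b'\}$ shows that the component $D'$ of $f^{-1}(D)$ containing $\alpha'$ has exactly two marked points. So $\alpha'$ represents $\mu_f(x)$. We need this only in Example \ref{basilica}.
\end{rem}

The next lemma is the only analytic step.

\begin{lem}\label{shrink}
Suppose $f(a)=a$. Let $\eta_n\from[0,s]\to\hC\setminus B$, $n\geq0$, be paths starting at $a$ with $f\circ\eta_{n+1}=\eta_n$. Then $\eta_n\to a$ uniformly.
\end{lem}

\begin{proof}
Let $\pi\from\bbD\to\hC\setminus B$ be a holomorphic universal covering with $\pi(0)=a$. The map $f\from\hC\setminus f^{-1}(B)\to\hC\setminus B$ is a covering that fixes $a$, and its domain is contained in $\hC\setminus B$. We may therefore lift $\pi$ first through $f$ and then through $\pi$. The result is a holomorphic map $\sigma\from\bbD\to\bbD$ with
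\[f\circ\pi\circ\sigma=\pi,\qquad\sigma(0)=0.\]
The map $\pi\circ\sigma$ omits $f^{-1}(B)$, which has $d+2>3$ points by \eqref{RH}. Since $\pi$ omits only three points, $\sigma$ is not a rotation. By the Schwarz lemma, $\sigma^n\to0$ uniformly on compact subsets of $\bbD$.

Write $\eta_0=\pi\circ\widetilde\eta$ with $\widetilde\eta(0)=0$. Uniqueness of path lifting under $f$ gives $\eta_n=\pi\circ\sigma^n\circ\widetilde\eta$ by induction, and the lemma follows.
\end{proof}

\section{The Global Curve Attractor for $(f,A)$}\label{gcasection}

\subsection{Disjointness and Proof of Theorem \ref{mainthm}}

Call a class $x\in\calC$ \emph{persistent} if $\mu_f^n(x)\neq\odot$ for all $n$.

\begin{prop}\label{disjoint}
Assume \eqref{setup}. If $x,y\in\calC$ are persistent, then
\[i(\mu_f^n(x),\mu_f^n(y))=0\]
for all sufficiently large $n$.
\end{prop}

\begin{proof}
There is nothing to prove if $x=y$. Otherwise let $\alpha_0$ and $\beta_0$ be the geodesic spokes representing $x$ and $y$. By Lemma \ref{lift} we have $f(a)=a$, and there are spokes $\alpha_n$ and $\beta_n$ representing $\mu_f^n(x)$ and $\mu_f^n(y)$ with
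\[f\circ\alpha_{n+1}=\alpha_n,\qquad f\circ\beta_{n+1}=\beta_n.\]
Record their crossings in the set
\[S_n=\{(s,t)\in(0,1)^2:\alpha_n(s)=\beta_n(t)\}.\]
Applying $f^n$ shows that $S_n\subset S_0$. Therefore
\begin{equation}\label{monotone}
i(\mu_f^n(x),\mu_f^n(y))\leq|S_n|\leq|S_0|=i(x,y).
\end{equation}
Thus $\mu_f$ never increases the intersection number of two persistent classes, and the sequence $i(\mu_f^n(x),\mu_f^n(y))$ is eventually constant.

Suppose its eventual value is positive. Replace $x$ and $y$ by their images under a high iterate of $\mu_f$, so that the sequence is constant, and carry out the construction above for the new pair. Now equality holds throughout \eqref{monotone}. So for every $n$ the spokes $\alpha_n$ and $\beta_n$ are in minimal position, and $S_n=S_0\neq\varnothing$. They are smooth away from their endpoints and cross transversally, since $f^n$ is locally conformal over $\hC\setminus B$.

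Take $(s,t)\in S_0$ with $s$ least. For every $n$, the point $\alpha_n(s)=\beta_n(t)$ is the first crossing along $\alpha_n$. By Lemma \ref{shrink}, the paths $\alpha_n|_{[0,s]}$ and $\beta_n|_{[0,t]}$ converge uniformly to $a$. For large $n$ they lie in a round disk about $a$ that misses $B$, which contradicts Lemma \ref{bigon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
It suffices to prove two statements:
\begin{enumerate}
\item[(i)] at most four elements of $\calC$ are periodic under $\mu_f$;
\item[(ii)] every element of $\calC$ has a finite orbit under $\mu_f$.
\end{enumerate}
The periodic elements of $\calC$ and the five peripheral classes then form the required attractor.

Suppose first that \eqref{setup} holds. If $x,y\in\calC$ are periodic, they are persistent. Taking $n$ in Proposition \ref{disjoint} to be a large common multiple of their periods gives $i(x,y)=0$. So (i) follows from Lemma \ref{four}.

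If $x\in\calC$ had an infinite orbit, it would be persistent, and the five classes
\[\mu_f^n(x),\ \mu_f^{n+1}(x),\ \dotsc,\ \mu_f^{n+4}(x)\]
would be distinct for every $n$. Apply Proposition \ref{disjoint} to each pair among $x,\mu_f(x),\dotsc,\mu_f^4(x)$. For large $n$ the five displayed classes have pairwise intersection number zero, contrary to Lemma \ref{four}. This proves (ii).

It remains to arrange \eqref{setup} when $|P_f|=2$. Write $A\setminus P_f=\{u,v\}$. If $f(u)\neq v$, take $B=P_f\cup\{u\}$, and if $f(v)\neq u$, take $B=P_f\cup\{v\}$. Otherwise $f$ interchanges $u$ and $v$, and \eqref{setup} holds for $f^2$ with $B=P_f\cup\{u\}$. Then (i) and (ii) hold for $\mu_{f^2}=\mu_f^2$, and hence for $\mu_f$.
\end{proof}

\subsection{An Example}

\begin{exmp}\label{basilica}
Let $f(z)=z^2-1$, so that $B=P_f=\{-1,0,\infty\}$, and mark the fixed point $a=(1-\sqrt5)/2\in(-1,0)$. Consider the real segments from $a$ to $-1$ and to $0$, and the two vertical rays from $a$ to $\infty$. These four spokes are pairwise nonisotopic: only the two rays have the same endpoints, and their union separates $-1$ from $0$.

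The map $f$ takes each segment homeomorphically onto the other. The lift of the upward ray starting at $a$ runs to $\infty$ in the lower half-plane, so it is isotopic to the downward ray, and vice versa. By Remark \ref{converse}, the four classes form two cycles of $\mu_f$. Every attractor must contain them, so the bound in Theorem \ref{mainthm} is sharp.
\end{exmp}

\section{Extensions to Four Postcritical Points}\label{extensionsection}

A point $a\in A$ is \emph{statically trivial} if the fiber $f^{-1}(f(a))$ contains no critical point and no marked point other than $a$. For $A=P_f$, the existence of the attractor in the next statement is \cite[Theorem 1.2]{Smi24}. We deduce it as Smith does, by a reduction due to Kelsey and Lodge \cite[Proposition 2.5]{KL19}.

\begin{thm}
Let $(f,A)$ be a rational Thurston map with $|A|=4$ that has a statically trivial marked point. Then $(f,A)$ has a finite global curve attractor with at most four essential classes.
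\end{thm}

\begin{proof}
Let $a$ be statically trivial and put $B=A\setminus\{a\}$. The double cover of $\hC$ branched over $A$ is a torus. Its translations by half-periods descend to four M\"obius transformations that permute $A$ transitively. They fix every class in $\calC$, since these classes are determined by their slopes on the torus \cite[Section 2.2.5]{FM12}.

Let $M$ be the one that sends $f(a)$ to $a$, and put $g=M\circ f$. Then $(g,A)$ is a rational Thurston map with $\mu_g=\mu_f$. The fiber $g^{-1}(a)=f^{-1}(f(a))$ contains neither a critical point nor a point of $B$. Hence $g(B)\subset B$ and $P_g\subset B$, and Theorem \ref{mainthm} applies to $(g,A)$.
\end{proof}

\section{Further Discussion}\label{futuresection}

The assumption $a\notin P_f$ enters both lemmas of Section \ref{liftsection}. It gives every essential curve a side with at most one critical value, so that the core of a pullback is a single lift of the original core. It also allows $a$ to serve as a base point for the Schwarz lemma. When all four marked points are postcritical, the core of a pullback may be a concatenation of several lifts, and the proof of \eqref{monotone} breaks down. In particular, the argument does not recover the general four-point theorem of \cite{BDP24}.

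\begin{thebibliography}{BLMW22}

\bibitem[BDP24]{BDP24} L.~Bartholdi, D.~Dudko, and K.~M.~Pilgrim, \emph{Correspondences on Riemann surfaces and non-uniform hyperbolicity}, arXiv:2407.15548.

\bibitem[BLMW22]{BLMW22} J.~Belk, J.~Lanier, D.~Margalit, and R.~R.~Winarski, \emph{Recognizing topological polynomials by lifting trees}, Duke Math. J. \textbf{171} (2022).

\bibitem[BHI24]{BHI24} M.~Bonk, M.~Hlushchanka, and A.~Iseli, \emph{Eliminating Thurston obstructions and controlling dynamics on curves}, Ergodic Theory Dynam. Systems \textbf{44} (2024); arXiv:2105.06938.

\bibitem[BHL24]{BHL24} M.~Bonk, M.~Hlushchanka, and R.~Lodge, \emph{Thurston's pullback map, invariant covers, and the global dynamics on curves}, arXiv:2411.00732.

\bibitem[BM17]{BM17} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr., vol.~225, Amer. Math. Soc., 2017.

\bibitem[CGZ22]{CGZ22} G.~Cui, Y.~Gao, and J.~Zeng, \emph{Invariant graphs of rational maps}, Adv. Math. \textbf{404} (2022).

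\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser., vol.~49, Princeton Univ. Press, 2012.

\bibitem[Hlu19]{Hlu19} M.~Hlushchanka, \emph{Tischler graphs of critically fixed rational maps and their applications}, arXiv:1904.04759.

\bibitem[HP22]{HP22} M.~Hlushchanka and N.~Prochorov, \emph{Critically fixed Thurston maps: classification, recognition, and twisting}, arXiv:2212.14759.

\bibitem[KP26]{KP26} J.~Kahn and I.~Park, \emph{Puncture-forgetting maps for measured foliations and applications in Teichm\"uller space and complex dynamics}, arXiv:2607.27552.

\bibitem[KL19]{KL19} G.~Kelsey and R.~Lodge, \emph{Quadratic Thurston maps with few postcritical points}, Geom. Dedicata \textbf{201} (2019); arXiv:1704.03929.

\bibitem[Pil22]{Pil22} K.~M.~Pilgrim, \emph{On the pullback relation on curves induced by a Thurston map}, In the tradition of Thurston II, Springer, 2022; arXiv:2102.12402.

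\bibitem[PT98]{PT98} K.~M.~Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems \textbf{18} (1998).

\bibitem[Pro24]{Pro24} N.~Prochorov, \emph{Finite and infinite degree Thurston maps with extra marked points}, arXiv:2410.06206.

\bibitem[Sel12]{Sel12} N.~Selinger, \emph{Thurston's pullback map on the augmented Teichm\"uller space and applications}, Invent. Math. \textbf{189} (2012).

\bibitem[SY15]{SY15} N.~Selinger and M.~Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, Arnold Math. J. \textbf{1} (2015); arXiv:1310.1492.

\bibitem[Smi24]{Smi24} Z.~Smith, \emph{Curve attractors for marked rational maps}, arXiv:2401.16636.

\end{thebibliography}

\end{document}
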